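\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Frac}{\operatorname{Frac}}

\begin{document}
\title{Nonsingular forms and the $C_i$ property of Laurent series fields in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the question whether $\mathbb{C}(\!(t_1,\dotsc,t_n)\!)$ is a $C_n$ field for every $n$ to the case of nonsingular forms. For those forms a bound $O(d^{\,n+\varepsilon})$ in degree $d$ is shown to be enough. We also prove that a Laurent series field in $n$ variables of characteristic $0$ is $C_i$ for some $i$ if and only if nonsingular forms over the field in $n+1$ variables satisfy a bound polynomial in the degree. The main tool is an approximation theorem for forms whose singular locus has large codimension. It also yields an unconditional theorem of Tsen--Lang type for smooth hypersurfaces over Tate algebras of any dimension, with no hypothesis on the reduction.
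\end{abstract}

\section{Introduction}

By a form we mean a homogeneous polynomial of positive degree. A form over an integral domain is \emph{isotropic} if it has a nontrivial zero. A field is $C_i$ if, for every $d$, all forms of degree $d$ in more than $d^i$ variables over it are isotropic. The \emph{rank} $\rk(f)$ of a form $f$ in $N$ variables over a field is understood in the sense of Birch \cite{Birch}: it is the codimension in $\mathbb{A}^N$ of the common zero locus of the partial derivatives of $f$. In characteristic $0$, the form $f$ is nonsingular exactly when $\rk(f)=N$.

Given a field $k$, put $R_n=k[\![t_1,\dotsc,t_n]\!]$ and $F_n=\Frac(R_n)$. When $k$ is algebraically closed, $k(t_1,\dotsc,t_n)$ is $C_n$ and $F_1$ is $C_1$ \cite{Lang}, and it is an old problem whether $F_n$ is $C_n$. Choi, Dai, Lam and Reznick \cite[\S5]{CDLR} treated diagonal forms over $F_2$. Hu \cite{Hu} computed the $u$-invariant and the Pythagoras number of $F_2$ for every $k$ of characteristic different from $2$, and conjectured formulas for all $n$. For algebraically closed $k$ his Conjecture~5.5 predicts $u(F_n)=2^n$, which is the $C_n$ property in degree $2$. The bound on the Pythagoras number conjectured in \cite{CDLR} was later proved by Benoist \cite{Benoist}.

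The comparison results of \cite{CDLR} and \cite{Hu} rest on Weierstrass preparation, which turns the coefficients of a diagonal form into polynomials in one of the variables. This is not available for a general form of higher degree, because such forms have moduli.

We do not settle the problem, nor do we prove that $F_n$ is $C_i$ for some $i$. What we show is that both questions are equivalent to questions about nonsingular forms, in which constant factors play no role.

\begin{thm}\label{thmA}
Let $k$ be a field of characteristic $0$ and let $n,i\ge 0$ be integers. Suppose that for every $\varepsilon>0$ there is a constant $c$ such that, for all $d\ge2$, every nonsingular form of degree $d$ in more than $c\,d^{\,i+1+\varepsilon}$ variables over $F_{n+1}$ is isotropic. Then $F_n$ is $C_i$.
\end{thm}

This is proved in section~\ref{secDown} by an elementary argument. Most of the paper is devoted to the following converse.

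\begin{thm}\label{thmB}
Let $k$ be a field of characteristic $0$, let $n\ge1$, and suppose that $F_n$ is $C_i$. Then every form $f$ of degree $d\ge2$ over $F_{n+1}$ with
\[
\rk(f)\ge 2\cdot4^n\,d^{\,i+n+1}
\]
is isotropic.
\end{thm}

\begin{coro}\label{coroC}
For a field $k$ of characteristic $0$ and $n\ge1$, the following are equivalent.

$(\mathrm{i})$ $F_n$ is $C_i$ for some $i$.

$(\mathrm{ii})$ There is a polynomial $p$ such that, for all $d\ge2$, every nonsingular form of degree $d$ in more than $p(d)$ variables over $F_{n+1}$ is isotropic.
\end{coro}

The same method applies to the ring $k[x_1,\dotsc,x_n][\![t]\!]$, whose case $n=1$ is studied in \cite{CDLR} and \cite{Hu}, and to its analog in mixed characteristic. Here the result is unconditional.

\begin{thm}\label{thmD}
Let $O$ be a complete discrete valuation ring of characteristic $0$, with uniformizer $\pi$ and algebraically closed residue field. Let $R$ be the $\pi$-adic completion of $O[x_1,\dotsc,x_n]$, where $n\ge1$. Let $f$ be a form of degree $d\ge2$ over $R$ which has rank at least $2\cdot4^n\,d^{\,2n+1}$ over the residue field of every prime ideal not containing $\pi$. Then $f$ is isotropic over $R$.
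\end{thm}

In particular, a smooth hypersurface of degree $d$ in $\mathbb{P}^{N-1}$ over the Tate algebra $R[1/\pi]$ has a point over $\Frac(R)$ once $N\ge2\cdot4^nd^{\,2n+1}$, however degenerate its reduction modulo $\pi$ may be.

Theorems~\ref{thmB} and~\ref{thmD} are deduced in section~\ref{secApp} from an approximation theorem (Theorem~\ref{thmApprox}). It is easy to approximate $f$ by a form $f_0$ over a subfield where the Tsen--Lang theorem holds. The difficulty is that the ideal generated by the coordinates of a zero of $f_0$ is out of control, so the usual Hensel lemma does not lift that zero. We therefore solve the equation $f_0(\Phi)=0$ for a vector $\Phi$ of forms in auxiliary variables. The vector $\Phi$ is taken from a linear space, fixed in advance, on which the relevant Jacobian matrix never drops rank. We then substitute for the auxiliary variables high powers of generators of a reduction, in the sense of Northcott and Rees \cite{NR}, of the ideal of coefficients of $\Phi$. At the resulting point Newton's iteration converges, and the accuracy it requires does not depend on that ideal.

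\section{From nonsingular forms to arbitrary forms}\label{secDown}

We combine two classical constructions (cf. \cite{Lang}, \cite{Greenberg}) with a perturbation that removes the singularities.

\begin{lemma}\label{lemCompose}
If a field $K$ has an anisotropic form of degree $d$ in $N$ variables, then for every $m\ge1$ it has one of degree $d^m$ in $N^m$ variables.
\end{lemma}
\begin{proof}
Let $f=f_1$ be such a form. Define $f_{m+1}=f(f_m(X_1),\dotsc,f_m(X_N))$, where $X_1,\dotsc,X_N$ are disjoint blocks of variables. By induction each $f_m$ is anisotropic.
\end{proof}

\begin{lemma}\label{lemSmooth}
Let $K$ be a field of characteristic $0$ with an anisotropic form $f$ of degree $d\ge2$ in $N$ variables. Then there is a nonsingular form of degree $d$ in $dN$ variables over $K(s)$ which is anisotropic over $K(\!(s)\!)$.
\end{lemma}
\begin{proof}
Take disjoint blocks $X_0,\dotsc,X_{d-1}$ of $N$ variables each. Put $h=\sum_{a=0}^{d-1}s^af(X_a)$, and let $g$ be the sum of the $d$-th powers of all the variables. Since $g$ is nonsingular, the discriminant of $h+\lambda g$ is a nonzero polynomial in $\lambda$. Hence $h+s^jg$ is nonsingular for some $j\ge d$.

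Let $(x_0,\dotsc,x_{d-1})$ be a vector over $K[\![s]\!]$ that is not divisible by $s$, and let $a$ be the least index with $x_a\not\equiv0\pmod s$. Then $s^af(x_a)$ has valuation $a$. The terms $s^bf(x_b)$ with $b<a$ have valuation at least $d$, and so does the value of $s^jg$. The terms with $b>a$ have valuation greater than $a$. So $h+s^jg$ does not vanish at this vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $F_n$ has an anisotropic form of degree $d\ge2$ in $N$ variables. We have $F_n(t_{n+1})\subseteq F_{n+1}\subseteq F_n(\!(t_{n+1})\!)$. By the two lemmas, $F_{n+1}$ has a nonsingular anisotropic form of degree $d^m$ in $(dN)^m$ variables for every $m\ge1$. Thus
\[
(dN)^m\le c\,d^{\,m(i+1+\varepsilon)}.
\]
Take $m$-th roots, and let first $m\to\infty$ and then $\varepsilon\to0$. This gives $N\le d^i$.
\end{proof}

\section{Two dimension estimates}

Fix $n\ge1$. For a ring $B$, let $S_e(B)$ be the module of homogeneous polynomials of degree $e$ over $B$ in the variables $\sigma_0,\dotsc,\sigma_n$. If $f$ is a form of degree $d$ in $N$ variables over $B$ and $\Phi\in S_e(B)^N$, then the polynomials $(\partial_\alpha f)(\Phi)$, $1\le\alpha\le N$, lie in $S_{(d-1)e}(B)$. We need to know that they span this module for most $\Phi$.

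\begin{prop}\label{propCodim}
Let $\Omega$ be an algebraically closed field of characteristic $0$, and let $f$ be a form of degree $d\ge2$ in $N$ variables over $\Omega$. Let $e\ge1$ and $P=\dim S_{(d-1)e}(\Omega)$. Then the set of $\Phi\in S_e(\Omega)^N$ for which the $(\partial_\alpha f)(\Phi)$ do not span $S_{(d-1)e}(\Omega)$ has codimension at least $\rk(f)-P+1$.
\end{prop}
\begin{proof}
Let $\mathbb{P}\cong\mathbb{P}^{P-1}$ be the space of lines in the dual of $S_{(d-1)e}(\Omega)$. The set in question is the image under the second projection of
\[
\Gamma=\{([\lambda],\Phi)\in\mathbb{P}\times S_e(\Omega)^N\mid\lambda((\partial_\alpha f)(\Phi))=0\text{ for all }\alpha\}.
\]
It suffices to show that every fiber $\Gamma_\lambda$ of $\Gamma\to\mathbb{P}$ has codimension at least $\rk(f)$ in $S_e(\Omega)^N$.

The fibers are cones, so their dimension is upper semicontinuous on $\mathbb{P}$. It is also invariant under the group $\mathrm{GL}_{n+1}$ of linear substitutions in $\sigma_0,\dotsc,\sigma_n$. The locus where it is maximal is thus closed, nonempty and stable under $\mathrm{GL}_{n+1}$. By Borel's fixed point theorem, this locus contains a point $[\lambda]$ fixed by a Borel subgroup.

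In characteristic $0$ the dual of $S_{(d-1)e}(\Omega)$ is an irreducible representation, so a Borel subgroup stabilizes only one line in it. That line is spanned by evaluation at a vector $p$ which generates the stable line in $\Omega^{n+1}$. For this $\lambda$ we have
\[
\Gamma_\lambda=\{\Phi\mid(\partial_\alpha f)(\Phi(p))=0\text{ for all }\alpha\}.
\]
The map $\Phi\mapsto\Phi(p)$ is linear and surjective, so $\Gamma_\lambda$ has codimension $\rk(f)$.
\end{proof}

Singular loci of linear functionals applied to $f(\Phi)$ also occur in the circle method over function fields. For polynomials in one variable they are bounded in \cite[\S4]{HL} by a degeneration to weighted initial forms.

The second estimate is a standard general position argument.

\begin{lemma}\label{lemCut}
Let $O$ be a local ring with infinite residue field and let $B$ be a noetherian $O$-algebra. Let $Z\subseteq\mathbb{P}^{M-1}_B$ be a closed subset of dimension less than $h$, where $0\le h<M$. Then there is a surjective linear map $O^M\to O^h$ whose kernel $L$ satisfies $\mathbb{P}(L)_B\cap Z=\emptyset$.
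\end{lemma}
\begin{proof}
We use induction on $h$. If $h=0$, then $Z$ is empty. Let $h\ge1$, and let $T\subseteq O$ be a set of representatives of the residue field. Differences of distinct elements of $T$ are units, so $T$ injects into the residue field of every point of $Z$. At a given point of $Z$, the linear form $\sum_{j=1}^{M}c^{j-1}X_j$ therefore vanishes for only finitely many $c\in T$.

Choose $c$ so that this form vanishes at no generic point of $Z$. Its kernel is a free direct summand of $O^M$ of rank $M-1$, and the corresponding hyperplane meets $Z$ in dimension less than $h-1$. Now apply the induction hypothesis inside that hyperplane.
\end{proof}

\section{Approximation of forms of large rank}

We use the following results of Lang and Nagata (\cite{Lang}, \cite{Nagata}; see also \cite{Greenberg}). If $K$ is a $C_j$ field, then $K(t)$ is $C_{j+1}$. Moreover, any $q$ forms of degree $d$ in more than $qd^j$ variables over $K$ have a common nontrivial zero.

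\begin{thm}\label{thmApprox}
Let $O\subseteq A\subseteq R$ be integral domains, where $O$ is local with infinite residue field and $R$ is noetherian of dimension at most $n+1$, with $n\ge1$. Let $\delta$ be a nonzero element of $R$. Assume that

$(\mathrm{i})$ $R$ is $\delta$-adically complete and $\mathbb{Q}\subseteq R[1/\delta]$;

$(\mathrm{ii})$ $A$ is $\delta$-adically dense in $R$ and $\Frac(A)$ is $C_j$.

\noindent Let $f$ be a form of degree $d\ge2$ in $N$ variables over $R$ which has rank at least
\[
\rho=2\cdot4^n\,d^{\,n+j}
\]
over the residue field of every prime ideal of $R[1/\delta]$. Then $f$ is isotropic over $R$.
\end{thm}
\begin{proof}
By (i), $\delta$ lies in every maximal ideal of $R$. In particular $\dim R[1/\delta]\le n$. Put
\[
e=n+1,\qquad P=\binom{(d-1)e+n}{n},\qquad Q=\binom{de+n}{n}.
\]
These are the numbers of monomials of degree $(d-1)e$ and $de$ in $\sigma_0,\dotsc,\sigma_n$. We have $P+n<Q$ and $Q\le\binom{2n+1}{n}d^n\le4^nd^n$. Hence the integer $\ell=\rho-P-n+1$ satisfies
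\begin{equation}\label{eqEll}
\ell>Qd^j\ge n+2.
\end{equation}

\emph{Step 1: a linear space on which the Jacobian matrix has full rank.}
Identify $S_e(O)^N$ with $O^M$. For $\Phi\in S_e(R)^N$, let $\mu(\Phi)$ be the $P\times N$ matrix whose columns are the coefficient vectors of the $(\partial_\alpha f)(\Phi)$. Its entries are homogeneous of degree $d-1$ in the coefficients of $\Phi$. Let $Z\subseteq\mathbb{P}^{M-1}_{R[1/\delta]}$ be the zero locus of its $P\times P$ minors.

By Proposition~\ref{propCodim}, the fibers of $Z$ over $R[1/\delta]$ have dimension at most $M-\rho+P-2$. Hence $\dim Z<M-\ell$. By Lemma~\ref{lemCut}, there is a free direct summand $L\subseteq O^M$ of rank $\ell$ such that $\mathbb{P}(L)$ does not meet $Z$.

Let $\Phi_1,\dotsc,\Phi_\ell$ be a basis of $L$, and write $\Phi_W=\sum_\beta W_\beta\Phi_\beta$ for indeterminates $W=(W_1,\dotsc,W_\ell)$. The $P\times P$ minors of $\mu(\Phi_W)$ have no common zero in $\mathbb{P}^{\ell-1}_{R[1/\delta]}$. So there are integers $a\ge1$ and $b\ge P(d-1)$ such that the ideal they generate in $R[W]$ contains $\delta^am$ for every monomial $m$ of degree $b$ in $W$. By Cramer's rule and homogeneity, for each such $m$ and each monomial $\sigma^J$ of degree $(d-1)e$ there is an identity
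\begin{equation}\label{eqCramer}
\delta^a\,m(W)\,\sigma^J=\sum_{\alpha=1}^Nv_\alpha(W)\,(\partial_\alpha f)(\Phi_W)
\end{equation}
in $R[W,\sigma]$, where the $v_\alpha\in R[W]$ are homogeneous of degree $b-d+1$. Note that $a$ has been fixed before any approximation of $f$ is chosen.

\vskip2mm
\emph{Step 2: solving an approximate equation.}
By (ii) we can write $f=f_0+\delta^{2a+1}g$, where $f_0$ and $g$ are homogeneous of degree $d$ with coefficients in $A$ and $R$ respectively. The vanishing of $f_0(\Phi_W)$ as a polynomial in $\sigma$ amounts to $Q$ homogeneous equations of degree $d$ in $W$, with coefficients in $A$. By \eqref{eqEll} and the Lang--Nagata theorem, they have a solution $0\ne w\in A^\ell$. Thus
\begin{equation}\label{eqError}
f(\Phi_w)=\delta^{2a+1}g(\Phi_w)\quad\text{in }R[\sigma].
\end{equation}
Let $I\ne0$ be the ideal of $R$ generated by $w_1,\dotsc,w_\ell$. It contains all coefficients of $\Phi_w$.

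\vskip2mm
\emph{Step 3: specializing the auxiliary variables.}
The blowup of $I$ is an integral closed subscheme of $\mathbb{P}^{\ell-1}_R$. It is birational to $\operatorname{Spec}R$, so its dimension is at most $n+1$. Its closed subscheme $\delta=0$, which is $\operatorname{Proj}\bigoplus_rI^r/\delta I^r$, therefore has dimension at most $n$. By Lemma~\ref{lemCut} there are $n+1$ linear forms over $O$ with no common zero on that subscheme. Let $u_0,\dotsc,u_n\in I$ be their values at $w$, and let $\mathfrak{u}=(u_0,\dotsc,u_n)$.

There is an $r_0$ such that $I^{r+1}=\mathfrak{u}I^r+\delta I^{r+1}$ for all $r\ge r_0$. By Nakayama's lemma, $I^{r+1}=\mathfrak{u}I^r$ for these $r$. Choose $\nu\ge\max(r_0,b)$ and put $\mathfrak{q}=(u_0^\nu,\dotsc,u_n^\nu)$. A monomial of degree $(n+1)\nu$ in $u_0,\dotsc,u_n$ has some exponent at least $\nu$. Consequently
\begin{equation}\label{eqRed}
I^{r+\nu}=\mathfrak{u}^{(n+1)\nu}I^{r-n\nu}=\mathfrak{q}I^r\qquad\text{for all }r\ge n\nu+r_0.
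\end{equation}

From now on let $r=1+e\nu$, and put
\[
V=I^rR^N,\qquad U=I^{dr},\qquad x=\Phi_w(u_0^\nu,\dotsc,u_n^\nu)\in V.
\]
Since $r\ge n\nu+r_0$ and $dr=(r+d-1)+(d-1)e\nu$, repeated use of \eqref{eqRed} gives
\[
U=\mathfrak{q}^{(d-1)e}I^{r+d-1}.
\]
Substitute $W=w$ and $\sigma=(u_0^\nu,\dotsc,u_n^\nu)$ in the identities \eqref{eqCramer}, and multiply them by the elements of $I^{r+d-1-b}$. The left-hand sides then generate $\delta^aU$, and the coefficients of the $(\partial_\alpha f)(x)$ on the right lie in $I^r$. Write $Df(x)y=\sum_\alpha(\partial_\alpha f)(x)\,y_\alpha$. Together with \eqref{eqError}, we have shown
\begin{equation}\label{eqNewton}
\delta^aU\subseteq Df(x)\,V\qquad\text{and}\qquad f(x)\in\delta^{2a+1}U.
\end{equation}

\emph{Step 4: Newton's iteration.}
Starting from $x_1=x$, we construct vectors
\[
x_q\in x+\delta^{a+1}V\qquad\text{with}\qquad f(x_q)\in\delta^{2a+q}U.
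\]
Given $x_q$, use \eqref{eqNewton} to find $y\in V$ with $\delta^{a+q}Df(x)y=-f(x_q)$, and put $x_{q+1}=x_q+\delta^{a+q}y$. Every product of $d$ coordinates of elements of $V$ lies in $U$. Expanding $f$, we therefore get
\[
f(x_{q+1})\in\delta^{a+q}\bigl(Df(x_q)-Df(x)\bigr)y+\delta^{2a+2q}U\subseteq\delta^{2a+q+1}U.
\]
The module $V$ is finitely generated, hence $\delta$-adically complete. So the $x_q$ converge to some $z\in x+\delta^{a+1}V$, and $f(z)=0$.

It remains to see that $z\ne0$. Otherwise $x\in\delta^{a+1}V$, and since $d\ge2$ this implies $Df(x)V\subseteq\delta^{a+1}U$. Then \eqref{eqNewton} and Nakayama's lemma give $\delta^aU=0$. This is impossible, because $R$ is a domain and $I\ne0$.
\end{proof}

\section{Laurent series fields and Tate algebras}\label{secApp}

\begin{proof}[Proof of Theorem~\ref{thmB}]
After scaling, we may assume that $f$ has coefficients in $R=R_{n+1}$. The partial derivatives of $f$ define a projective $R$-scheme, and the dimension of its fibers is upper semicontinuous. So there is a nonzero $\delta$ in the maximal ideal of $R$ such that $f$ has rank $\rk(f)$ at every prime ideal of $R[1/\delta]$.

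As in \cite[\S4]{Hu}, a change of the variables $t_1,\dotsc,t_{n+1}$ allows us to assume $\delta(0,\dotsc,0,t_{n+1})\ne0$. Weierstrass division by $\delta^q$ (\cite[Chap.~VII, \S1, Thm.~5]{ZS}) gives
\[
R=R_n[t_{n+1}]+\delta^qR\qquad\text{for every }q\ge1.
\]
The ring $R$ is $\delta$-adically complete, and $F_n(t_{n+1})$ is $C_{i+1}$. So Theorem~\ref{thmApprox} applies with $O=k$, $A=R_n[t_{n+1}]$ and $j=i+1$.
\end{proof}

Corollary~\ref{coroC} follows at once from Theorems~\ref{thmA} and~\ref{thmB}.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The ring $R$ is a noetherian domain of dimension $n+1$, and $A=O[x_1,\dotsc,x_n]$ is $\pi$-adically dense in it. A complete discretely valued field with algebraically closed residue field is $C_1$ \cite{Lang}, so $\Frac(A)$ is $C_{n+1}$. Apply Theorem~\ref{thmApprox} with $\delta=\pi$ and $j=n+1$.
\end{proof}

\begin{remark}
Theorem~\ref{thmB} does not give an induction on $n$. Its hypothesis concerns all forms over $F_n$, while its conclusion concerns only forms of large rank over $F_{n+1}$. By Theorem~\ref{thmA}, a hypothesis of this kind cannot be avoided. The reason is visible in Lemma~\ref{lemSmooth}: an arbitrary form over $F_n$ occurs in the reduction of a nonsingular form over $F_{n+1}$ along a divisor.
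\end{remark}

We end with the statement to which the original problem has been reduced.

\begin{conj}\label{conjNS}
Let $k$ be algebraically closed of characteristic $0$. For every $n\ge1$ and every $\varepsilon>0$ there is a constant $c$ such that, for all $d\ge2$, every nonsingular form of degree $d$ in more than $c\,d^{\,n+\varepsilon}$ variables over $F_n$ is isotropic.
\end{conj}

\begin{coro}
Let $k$ be algebraically closed of characteristic $0$. Then $F_n$ is $C_n$ for every $n$ if and only if the assertion of Conjecture~\ref{conjNS} holds for infinitely many $n$.
\end{coro}
\begin{proof}
The condition is clearly necessary. Conversely, if the assertion holds for $n+1$, then $F_n$ is $C_n$ by Theorem~\ref{thmA}. In particular the assertion holds for $n$, and we conclude by descending induction.
\end{proof}

\end{document}
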